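\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Li}{\mathrm{Li}_1}

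\title{Untwisting twisted spectral triples without Lipschitz regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the index map of an even twisted spectral triple over a holomorphically closed algebra comes from a canonical $K$-homology class, and that this class contains an ordinary spectral triple over the same algebra. Neither Lipschitz regularity nor any positivity, analyticity or growth condition on the twist is needed. If the twisted triple is $p$-summable, $1<p<\infty$, its phase becomes a $p$-summable Fredholm module after a change of representation. Examples show that the hypotheses on the algebra and on the parity cannot be dropped.
\end{abstract}

\tableofcontents
\parskip=6pt
\parindent=0pt

\section*{Introduction}

Connes and Moscovici \cite{CM} introduced twisted spectral triples to bring type III examples into non-commutative geometry. In their definition it is the twisted commutators $Da-\sigma(a)D$ that are bounded. Every even twisted spectral triple has an index map on $K$-theory \cite{CM,PW}, which sends an idempotent $e$ to the index of $\sigma(e)De$ on the even part of the Hilbert space. The representations behind this map need not respect the involution or be bounded for the $C^*$-norm. It is therefore not clear that the map has anything to do with $K$-homology.

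The usual remedy is Lipschitz regularity, the boundedness of $|D|a-\sigma(a)|D|$. It makes the phase of $D$ a Fredholm module \cite[Proposition 3.2]{CM}. Under this hypothesis Goffeng, Mesland and Rennie \cite[Theorem 1]{GMR} proved that
\[
D_{\log}=\sgn(D)\log(1+|D|)
\]
defines an ordinary spectral triple. When $D$ is finitely summable this triple is $\Li$-summable, meaning that $e^{-s|D_{\log}|}$ is of trace class for some $s$. They leave open what index theoretic information is present without Lipschitz regularity. Kaad \cite{Kaad} and Masters--Rennie \cite{MR} replace the hypothesis by other structure, namely a modular operator or a family of conformal factors, which again makes the bounded transform of $D$ a Fredholm module.

For a general twist the bounded transform is not a Fredholm module, and no function of $D$ untwists the triple. We show that even triples can nevertheless be untwisted, provided that one changes the representation as well. We only ask that the algebra be closed under holomorphic functional calculus, which is a standing assumption in \cite{PW}.

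\subsection*{Main results}

Throughout, $\A$ is a dense $*$-subalgebra of a separable $C^*$-algebra $A$. Twists are allowed to be weak, in the sense that $\sigma$ need not preserve $\A$ (see Definition \ref{def:twisted}).

\begin{mainthm}\label{main1}
Let $(\A,H,D,\sigma)$ be an even weakly twisted spectral triple with compact resolvent, and suppose that $\A$ is closed under holomorphic functional calculus. There is a canonical class $[D,\sigma]\in K^0(A)$ whose pairing with $K_0(\A)$ is the index map $\Ind_{D,\sigma}$. This class is represented by an ordinary spectral triple $(\A,H',D')$.
\end{mainthm}

This is proved as Theorems \ref{thm:class} and \ref{thm:untwist}. If $A$ satisfies the universal coefficient theorem, the existence of \emph{some} class with the right pairing is formal. That argument gives neither a distinguished class nor a spectral triple over $\A$, and we make no such assumption on $A$.

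In the finitely summable case the Hilbert space, the phase and the degree of summability can all be retained. Invertibility of $D$ can always be arranged by adding a finite-dimensional space to $H$.

\begin{mainthm}\label{main2}
Suppose in addition that $D$ is invertible with $D^{-1}\in\cL^p$, $1<p<\infty$, and let $F=D|D|^{-1}$. The representation on $H_-$ can be replaced by another $*$-representation of $A$ so that the following hold.
\begin{enumerate}
\item $(\A,H,F)$ is a $p$-summable Fredholm module representing $[D,\sigma]$, and
\[
\|[F,a]\|_p\le C_p\,\|D^{-1}\|_p\,\|[D,a]_\sigma\|,\qquad a=a^*\in\A .
\]
\item For each $*$-subalgebra $\cB\subseteq\A$ of nuclear type, $F$ is the phase of an $\Li$-summable ordinary spectral triple $(\cB,H,D')$.
\end{enumerate}
\end{mainthm}

See Theorems \ref{thm:schatten} and \ref{thm:li}. Nuclear type (Definition \ref{def:nuclear}) holds for all countably generated subalgebras. It holds for $\A$ itself when $\A$ is a nuclear Fr\'echet algebra on which the $C^*$-norm and $\sigma$ are continuous.

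Both theorems are proved under a weaker hypothesis than holomorphic closure, a bound on spectral radii that we call \emph{temperedness}. Over any algebra, a Lipschitz regular triple is tempered for the twist $a\mapsto|D|a|D|^{-1}$, and our class is then that of $D_{\log}$ (Proposition \ref{prop:compare}). In this sense our results extend the even case of \cite[Theorem 1]{GMR}. Section \ref{sec:examples} shows that Theorem \ref{main1} fails for arbitrary algebras, and that odd weakly twisted triples have no deformation invariant class extending the usual one.

The price of this generality is that $D'$ is no longer given by a formula. We do not treat Hilbert $C^*$-modules, and we do not know whether nuclear type can be omitted from Theorem \ref{main2}(2).

The main idea is that a tempered compact perturbation of a $*$-representation is approximately similar to a $*$-representation, after stabilisation. The first step towards this comes from invariant subspace theory.

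\section{Twisted spectral triples and index maps}\label{sec:pre}

In this section we fix our conventions and reduce the problem to one about pairs of representations. We write $\K$ for the compact operators, $\cL^p$ for the Schatten classes, $\cL^\infty:=\K$, and $r(x)$ for the spectral radius. Linear maps are applied to matrices entrywise.

\begin{defn}\label{def:twisted}
An {\bf even weakly twisted spectral triple} $(\A,H,D,\sigma)$ consists of a graded Hilbert space $H=H_+\oplus H_-$, a $*$-representation $\pi=\pi_+\oplus\pi_-$ of $A$, an algebra homomorphism $\sigma=\sigma_+\oplus\sigma_-:\A\to\B(H)$, and an odd self-adjoint operator $D$ with compact resolvent. For $a\in\A$ we require that $\pi(a)$ preserve $\Dom D$ and that
\[
[D,a]_\sigma:=D\pi(a)-\sigma(a)D
\]
be bounded. Odd triples are defined by omitting the grading.
\end{defn}

We impose no compatibility between $\sigma$ and the involution. Let $D_+$ be the restriction of $D$ to $H_+$. The index map is defined on idempotents $e\in M_n(\A)$ by
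\[
\Ind_{D,\sigma}[e]:=\ind\big(\sigma_-(e)D_+:\ \pi_+(e)(\Dom D_+)^n\to\sigma_-(e)H_-^n\big).
\]
This is the map $\mathrm{Index}^+$ of \cite{CM}. The map $\mathrm{Index}^-$ is obtained by reversing the grading, so our results apply to it too.

If $D$ is not invertible, add to $H$ a copy of $\ker D$ with the opposite grading, extend $\pi$, $\sigma$ and $D$ by zero, and add to $D$ the operator exchanging the two copies of $\ker D$. Then adjoin a unit to $\A$ and to $A$. These steps do not change the index map on the original $K_0(\A)$, and cycles over the unitisation can be restricted to $\A$. \emph{From now on $D$ is invertible, $F=D|D|^{-1}$, and $\pi$ and $\sigma$ are unital.}

\begin{defn}
A {\bf pair} $(\pi,\rho)$ on a separable Hilbert space consists of a unital $*$-representation $\pi$ of $A$ and a unital algebra representation $\rho$ of $\A$ such that $\delta(a):=\rho(a)-\pi(a)$ is compact for all $a\in\A$. It is {\bf tempered} if $r(\rho(a))\le\|a\|$ for all $a\in\A$.
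\end{defn}

If $\A$ is closed under holomorphic functional calculus, the spectrum of $\rho(a)$ is contained in that of $a$, so every pair is tempered.

As in \cite{CM}, an even triple gives a pair $(\pi_+,\rho)$ on $H_+$, where $\rho(a)$ is the closure of $D_+^{-1}\sigma_-(a)D_+$. For this pair
\begin{equation}\label{eq:delta}
\delta(a)=-|D|^{-1}F[D,a]_\sigma\big|_{H_+}.
\end{equation}
We call the triple tempered if this pair is tempered.

\begin{lemma}\label{lem:index}
For every idempotent $e\in M_n(\A)$,
\[
\Ind_{D,\sigma}[e]=\ind\big(\rho(e):\pi_+(e)H_+^n\to\rho(e)H_+^n\big).
\]
\end{lemma}

\begin{proof}
The operator on the right is Fredholm because $\delta(e)$ is compact. Put $Y=(\Dom D_+)^n$. Multiplying by $D_+^{-1}$ shows that the left side is the index of the restriction $\rho(e):\pi_+(e)Y\to\rho(e)Y$. By \eqref{eq:delta}, $\pi_+(e)$ and $\rho(e)$ induce the same idempotent on $H_+^n/Y$. The map induced between the quotients is thus bijective, and the snake lemma gives the result.
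\end{proof}

\section{Approximate similarity for tempered pairs}\label{sec:similarity}

In this section $(\pi,\rho)$ is a tempered pair on a Hilbert space $H$. We first conjugate $\rho$ so that it is almost contractive on a given finite-dimensional subspace $E\subseteq\A$. We then make the approximation uniform on $\A$.

\subsection{Finite-dimensional subspaces}

For a unital representation $\tau$ of the algebra $\A$ on a Hilbert space, put $w_0=1$ and
\[
w_n:=\sup\|\tau(x_1\cdots x_n)\|,
\]
where $x_1,\dots,x_n$ run over composable rectangular matrices of norm at most one with entries in $E$. These numbers are finite since $\dim E<\infty$. The next lemma is a form of a theorem of Shalit and Shamovich \cite[Theorem 2.7]{SS}. We recall the argument in our notation.

\begin{lemma}\label{lem:rota}
If $\sum_nw_ns^{-n}<\infty$, there is an invertible $S$ with $\|S\tau(a)S^{-1}\|\le s\|a\|$ for all $a\in E$.
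\end{lemma}

\begin{proof}
Give the unital tensor algebra of $E$ the universal operator algebra norm for complete contractions on $E$. The projection onto degree $n$ is completely contractive, and its range is the $n$-fold Haagerup tensor power of $E$ \cite[Proposition 6.6]{Pisier}. On this range the homomorphism extending $s^{-1}\tau|_E$ has completely bounded norm $w_ns^{-n}$. The homomorphism is therefore completely bounded, and so similar to a completely contractive one by Paulsen's theorem \cite[Theorem 9.1]{Paulsen}.
\end{proof}

The next two proofs adapt to matrix norms the method of Shulman and Turovskii \cite{ST} for joint spectral radii. We use Lomonosov's lemma \cite{Lom}: if a unital algebra of operators has no non-trivial closed invariant subspace and $C\ne0$ is compact, then $xC$ has eigenvalue $1$ for some $x$ in the algebra.

\begin{lemma}\label{lem:irr}
Suppose that $\tau$ has no non-trivial closed invariant subspace, that $r(\tau(a))\le\|a\|$ on $\A$, and that $\tau=\phi+\kappa$ with $\phi$ completely contractive and $\kappa(\A)\subseteq\K$. Then $w_n=O(s^n)$ for every $s>1$.
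\end{lemma}

\begin{proof}
Suppose that $w_ns^{-n}$ is unbounded. Then there are infinitely many $n$ such that
\begin{equation}\label{eq:record}
w_{n-m}\le s^{-m}w_n,\qquad 0\le m\le n.
\end{equation}
For each such $n$ choose a product $y=x_1\cdots x_n$ as above for which $Y:=\tau(y)/w_n$ has norm at least $\frac12$.

The products of $m$ elements of $E$ span a finite-dimensional space. Choose a finite rank projection $Q_m$ such that $(1-Q_m)\kappa(\cdot)$ and $\kappa(\cdot)(1-Q_m)$ are completely contractive on this space. For $n\ge m$, \eqref{eq:record} gives
\[
\|(1-Q_m)Y\|\le\|(1-Q_m)\tau(x_1\cdots x_m)\|\,\frac{w_{n-m}}{w_n}\le2s^{-m}.
\]
The same holds on the right, so
\begin{equation}\label{eq:tight}
\|Y-Q_mYQ_m\|\le4s^{-m}.
\end{equation}
Fix $m_0$ with $4s^{-m_0}\le\frac14$ and let $d$ be the rank of $Q_{m_0}$. For $n\geq m_0$ write $Q_{m_0}YQ_{m_0}=\sum_{i,j=1}^dY_{ij}\otimes e_{ij}$, where the $e_{ij}$ are matrix units and the $Y_{ij}$ are scalar matrices. This operator has norm at least $\frac14$. Hence there are a scalar unit row $\alpha$ and a scalar unit column $\beta$ with $|\alpha Y_{ij}\beta|\ge(4d^2)^{-1}$ for some $i,j$.

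The elements $b_n:=\alpha y\beta/w_n\in\A$ satisfy $\|b_n\|\le s^{-n}$ and $(4d^2)^{-1}\le\|\tau(b_n)\|\le1$, and $\tau(b_n)$ inherits \eqref{eq:tight}. Along a subsequence $\tau(b_n)$ thus converges in norm to a compact operator $C\neq0$. Choose $c\in\A$ such that $\tau(c)C$ has eigenvalue $1$. This is an isolated point of the spectrum, so $\liminf r(\tau(cb_n))\ge1$ along the subsequence. But $r(\tau(cb_n))\le\|cb_n\|\to0$, a contradiction.
\end{proof}

\begin{prop}\label{prop:finite}
For every finite-dimensional $E\subseteq\A$ and $s>1$ there is a positive invertible $S\in\B(H)$ with $\|S\rho(a)S^{-1}\|\le s\|a\|$ for all $a\in E$.
\end{prop}

\begin{proof}
Let $\eta>0$, and choose a finite rank projection $Q$ with $\|(1-Q)\delta(a)\|\le\eta\|a\|$ on $E$. Take a maximal chain of closed $\rho$-invariant subspaces. It is closed under intersections and closed spans. For a member $M$ with orthogonal projection $P_M$, put $m(M):=\Tr(QP_M)$.

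For each integer $j\ge1$ with $j\eta<m(H)$, let $M_j^-$ be the closed span of the members with $m\le j\eta$, and let $M_j^+$ be the intersection of the others. Then $m(M_j^-)\le j\eta\le m(M_j^+)$, and no member lies strictly between $M_j^-$ and $M_j^+$. List these subspaces, together with $0$ and $H$, as $0=M_0\subsetneq\dots\subsetneq M_l=H$.

Let $p_i$ be the projection onto $M_i\ominus M_{i-1}$ and $\tau_i$ the compression of $\rho$ to $p_iH$. This is a representation of $\A$, and $r(\tau_i(a))\le r(\rho(a))\le\|a\|$. If $m(M_i)-m(M_{i-1})\le\eta$, then $\|p_iQ\|\le\sqrt\eta$, so
\[
\|\tau_i(a)\|\le\big(1+\eta+\sqrt\eta\,\|\delta|_E\|\big)\|a\|,\qquad a\in E.
\]
Otherwise $m(M_{i-1})<j\eta<m(M_i)$ for some $j$, which forces $M_{i-1}=M_j^-$ and $M_i=M_j^+$. By maximality of the chain, $\tau_i$ then has no non-trivial closed invariant subspace. Lemmas \ref{lem:irr} and \ref{lem:rota} apply to it, with $\phi$ the compression of $\pi$.

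Fix $1<s'<s$. For small $\eta$ we obtain, in both cases, invertible operators $S_i$ on $p_iH$ with $\|S_i\tau_i(a)S_i^{-1}\|\le s'\|a\|$ on $E$. Put $S=\bigoplus_it^iS_i$. As $\rho$ is block upper triangular, the off-diagonal blocks of $S\rho(a)S^{-1}$ tend to zero as $t\to\infty$. Take $t$ large and replace $S$ by $|S|$.
\end{proof}

\subsection{Uniform approximation}

We have no control over the similarities in Proposition \ref{prop:finite}. We therefore pass to the projections onto their graphs, which have limits in an ultrapower.

\begin{lemma}\label{lem:ultra}
Let $Q$ be a projection of finite rank $d$ on $H$, and let $n\ge1$. There are a unital $*$-representation $\Pi_0$ of $A$ on a Hilbert space $\cH_0$, an isometry $\iota:H\to\cH_0$ intertwining $\pi$ and $\Pi_0$, and projections $P_0,\dots,P_n$ on $\cH_0$ such that
\begin{equation}\label{eq:invariant}
P_i\big(\Pi_0(a)+\iota\delta(a)\iota^*\big)(1-P_i)=0,\qquad a\in\A,
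\end{equation}
and such that the operators $q_i:=\iota^*P_i\iota$ satisfy
\[
1=q_0\ge q_1\ge\dots\ge q_n=0,\qquad \Tr\big(Q(q_i-q_{i+1})\big)=d/n .
\]
\end{lemma}

\begin{proof}
For $\alpha=(E,s)$ let $S_\alpha$ be given by Proposition \ref{prop:finite}. Take an ultrafilter along which $E$ exhausts $\A$ and $s\to1$, and let $\cH_0$ be the ultrapower of $H\oplus H$. The ultraproduct $\Pi_0$ of the representations $\pi\oplus S_\alpha\rho S_\alpha^{-1}$ is a contractive unital homomorphism, so it extends to a $*$-representation of $A$. Let $\iota$ embed $H$ as the constant families in the first summand. Since $\delta(a)$ is compact, the ultrapower of $\delta(a)\oplus0$ is $\iota\delta(a)\iota^*$.

For $\lambda\in[0,\infty]$ let $P_\alpha(\lambda)$ be the orthogonal projection with kernel $\{(\lambda\xi,S_\alpha\xi):\xi\in H\}$, read as $H\oplus0$ when $\lambda=\infty$. This kernel is invariant under $\rho\oplus S_\alpha\rho S_\alpha^{-1}$. The upper left corner of $P_\alpha(\lambda)$ is $S_\alpha^2(S_\alpha^2+\lambda^2)^{-1}$, which decreases continuously from $1$ to $0$. Choose $0=\lambda_{\alpha,0}<\dots<\lambda_{\alpha,n}=\infty$ so that its trace against $Q$ drops by $d/n$ at each step. Let $P_i$ be the ultraproduct of the $P_\alpha(\lambda_{\alpha,i})$. Then $q_i$ is the weak limit of the corners, and all assertions pass to the limit.
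\end{proof}

Call a bounded set $\cS$ of self-adjoint elements of $\A$ {\bf small} if $\delta(\cS)$ is relatively compact in $\K$. Finite sets of self-adjoint elements are small. An operator $x$ between the spaces of two $*$-representations $\pi_1,\pi_2$ is {\bf admissible} if, for every small $\cS$,
\[
\{\pi_2(a)x-x\pi_1(a):a\in\cS\}
\]
is a relatively compact set of compact operators. Admissibility is preserved by sums, products, adjoints and norm limits, and hence by continuous functional calculus.

\begin{thm}\label{thm:approx}
Suppose that $\delta(a)=Rb(a)$ for all $a\in\A$, where $b(a)$ is bounded, $0\ne R\in\cL^p$ and $1<p\le\infty$. There are a unital $*$-representation $\Pi$ of $A$ on a separable Hilbert space $\cH$ and norm continuous paths, indexed by $t\ge0$, of isometries $V_t:H\to\cH$ and positive invertible operators $T_t$ on $H$, with $T_0=1$, such that
\begin{equation}\label{eq:approx}
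\|T_t\rho(a)T_t^{-1}-V_t^*\Pi(a)V_t\|_p\le5\cdot4^{-t}\,\|R\|_p\,\|b(a)\|,\qquad a\in\A.
\end{equation}
The operators $T_t$ and $V_t$ are admissible, and the spaces $\Pi(\A)V_tH$ together span a dense subspace of $\cH$.
\end{thm}

\begin{proof}
We first make a single approximation. In the notation of Lemma \ref{lem:ultra}, define
\[
W:H\to\cH_0^n,\quad W\xi:=(2^iP_i\iota\xi)_{i=0}^{n-1},\qquad f:=W^*W=\sum_{i<n}4^iq_i\ge1 .
\]
By \eqref{eq:invariant} and its adjoint the $P_i$ are admissible, hence so is $W$. Compressing \eqref{eq:invariant} by $\iota$ gives $q_i\rho(a)=\iota^*P_i\Pi_0(a)P_i\iota+q_i\delta(a)q_i$. Summing with weights $4^i$, we find
\begin{equation}\label{eq:error}
f^{-1/2}\big(f\rho(a)-W^*\Pi_0^{\oplus n}(a)W\big)f^{-1/2}=\Phi(\delta(a)),
\end{equation}
where $\Phi(x):=\sum_ic_i^*xc_i$ and $c_i:=2^iq_if^{-1/2}$. Note that $\sum c_i^*c_i\le1$.

Put $g_i:=q_i-q_{i+1}\ge0$. For $x\ge0$ we have $q_ixq_i\le2g_ixg_i+2q_{i+1}xq_{i+1}$. Multiply by $4^i$ and sum. Since $q_n=0$, the last term contributes at most half of the left side, whence
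\begin{equation}\label{eq:hardy}
\sum_{i<n}4^iq_ixq_i\le4\sum_{i<n}4^ig_ixg_i .
\end{equation}
We use this twice. First, $4^ig_i\le f$ implies $4^ig_if^{-1}g_i\le g_i$. Taking $x=f^{-1}$ in \eqref{eq:hardy} gives $\sum c_ic_i^*\le4$. Thus $\Phi$ has norm at most $4$ on $\cL^1$, and by interpolation on $\cL^p$. Second, $\|g_i^{1/2}Qg_i^{1/2}\|\le\Tr(Qg_i)=d/n$ implies $g_iQg_i\le(d/n)q_i$. Taking $x=Q$ gives $\Phi(Q)\le4d/n$.

For bounded $y$ we have $\|\Phi(Qy)\|_1\le4d\|y\|$, and $\|\Phi(Qy)\|\le2\sqrt{d/n}\,\|y\|$ by the Cauchy--Schwarz inequality. Hence
\[
\|\Phi(\delta(a))\|_p\le\Big(4\|(1-Q)R\|_p+(4d)^{1/p}\big(2\sqrt{d/n}\big)^{1-1/p}\|R\|\Big)\|b(a)\|.
\]
As $p>1$, the bracket becomes arbitrarily small if we choose first $Q$ and then $n$.

For $k\ge1$ let $W_k$ and $f_k$ come from a choice for which the bracket is at most $4^{-k}\|R\|_p$. For $k=0$ use the representation $\pi$ and $W_0=f_0=1$. Let $\Pi$ be the direct sum of all these representations. For $t=k+u$ with $0\le u\le1$ put
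\[
W_t:=\sqrt{1-u}\,W_k+\sqrt u\,W_{k+1},\qquad T_t:=\big((1-u)f_k+uf_{k+1}\big)^{1/2},\qquad V_t:=W_tT_t^{-1}.
\]
Write $e_t$ for the difference in \eqref{eq:approx}. For integers $t\geq1$ it is \eqref{eq:error}, and $e_0=\delta(a)$. In general $e_t=\alpha^*e_k\alpha+\beta^*e_{k+1}\beta$, with the contractions $\alpha=\sqrt{1-u}\,T_kT_t^{-1}$ and $\beta=\sqrt u\,T_{k+1}T_t^{-1}$. This proves \eqref{eq:approx}. Finally restrict $\Pi$ to the closed invariant subspace generated by the ranges of the $W_k$, which is separable.
\end{proof}

\section{The $K$-homology class of a twisted spectral triple}\label{sec:class}

In this section we turn the approximations of Theorem \ref{thm:approx} into a $K$-homology class. A convexity argument shows that the class does not depend on the approximations.

For a pair $(\pi,\rho)$ on $H$, let $\cC$ be the $C^*$-algebra of operators that commute with $\pi(A)$ modulo $\K$.

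\begin{defn}
A {\bf unitarising path} is a norm continuous path $(G_t)_{t\ge0}$ of invertible elements of $\cC$, with $G_0=1$, having the following property. There is a point-norm continuous path of unital completely positive maps $\psi_t:A\to\B(H)$, each equal to $\pi$ modulo $\K$, such that
\[
\lim_{t\to\infty}\|G_t\rho(a)G_t^{-1}-\psi_t(a)\|=0,\qquad a\in\A .
\]
\end{defn}

A pair with a unitarising path is tempered. Conversely, the pair of a tempered triple has a unitarising path, by \eqref{eq:delta} and Theorem \ref{thm:approx}.

We use the description of $KK$-theory by Houghton-Larsen and Thomsen \cite{HT}. An asymptotic morphism $\varphi:A\to B$ of separable $C^*$-algebras which consists of completely positive contractions has a class $[\varphi]\in KK(A,B)$. This class is invariant under homotopies of the same kind and natural in $B$. It induces $\varphi_*$ on $K$-theory, and is the usual class if $\varphi$ is a $*$-homomorphism.

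Consider the separable $C^*$-algebra
\[
\cE:=\{(a,x)\in A\oplus\B(H):x-\pi(a)\in\K\}.
\]
Its representations $(a,x)\mapsto\pi(a)$ and $(a,x)\mapsto x$, with the identity operator between them, form an even Fredholm module. Denote its class by $\zeta\in K^0(\cE)$. A unitarising path gives an asymptotic morphism $\varphi_t(a):=(a,\psi_t(a))$ from $A$ to $\cE$, and we set
\[
[\pi,\rho]:=[\varphi]\otimes_{\cE}\zeta\in K^0(A).
\]

\begin{thm}\label{thm:class}
The class $[\pi,\rho]$ does not depend on the choice of $G_t$ and $\psi_t$. For a tempered even triple, the class $[D,\sigma]:=[\pi_+,\rho]$ satisfies
\[
\langle[D,\sigma],x\rangle=\Ind_{D,\sigma}(x),\qquad x\in K_0(\A).
\]
\end{thm}

\begin{proof}
Write $G_t=U_t|G_t|$. The maps $U_{ut}^*\psi_t(\cdot)U_{ut}$, $0\le u\le1$, give a homotopy from $\varphi$ to an asymptotic morphism associated with the path $|G_t|$. It thus suffices to compare two positive paths $G_t$ and $G_t'$, with maps $\psi_t$ and $\psi_t'$. Put
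\[
G_{u,t}:=\big((1-u)G_t^2+uG_t'^{\,2}\big)^{1/2},\qquad\alpha:=\sqrt{1-u}\,G_tG_{u,t}^{-1},\qquad\beta:=\sqrt u\,G'_tG_{u,t}^{-1}.
\]
Then $\alpha,\beta\in\cC$, $\alpha^*\alpha+\beta^*\beta=1$, and
\[
G_{u,t}\,\rho(a)\,G_{u,t}^{-1}=\alpha^*G_t\rho(a)G_t^{-1}\alpha+\beta^*G'_t\rho(a)G_t'^{-1}\beta .
\]
The unital completely positive maps $\alpha^*\psi_t(\cdot)\alpha+\beta^*\psi'_t(\cdot)\beta$ equal $\pi$ modulo $\K$. By the last identity they are asymptotically multiplicative, uniformly in $u$. They give the required homotopy.

For an idempotent $e\in M_n(\A)$, the path $\varphi_t(e)$ is asymptotic to the continuous path of idempotents $(e,G_t\rho(e)G_t^{-1})$ in $M_n(\cE)$. So $\varphi_*[e]=[(e,\rho(e))]$. The pairing of this class with $\zeta$ is the index in Lemma \ref{lem:index}.
\end{proof}

\begin{rmk}\label{rmk:props}
Suppose that $G_t$ is a norm continuous path of invertibles in $\cC$ with $G_0=1$, and that $G_t\rho(a)G_t^{-1}\to\pi'(a)$ on $\A$ for a $*$-representation $\pi'$ of $A$. We may then take $\psi_t=\pi'$. So $[\pi,\rho]$ is the class of the Fredholm module formed by $\pi$, $\pi'$ and the identity operator. Also, naturality for $(a,x)\mapsto(a,x\oplus\Pi(a))$ gives $[\pi\oplus\Pi,\rho\oplus\Pi]=[\pi,\rho]$ for every unital $*$-representation $\Pi$ on a separable space.
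\end{rmk}

\begin{prop}\label{prop:compare}
Let $(\A,H,D,\sigma)$ be an even weakly twisted spectral triple over an arbitrary $\A$.
\begin{enumerate}
\item If the triple is Lipschitz regular and $\sigma'(a):=|D|\pi(a)|D|^{-1}$, then $(\A,H,D,\sigma')$ is tempered and $[D,\sigma']=[(\A,H,D_{\log})]$.
\item If $\sigma=\pi$, then the triple is tempered and $[D,\sigma]$ is its usual class.
\end{enumerate}
\end{prop}

\begin{proof}
In (1) the operator $[D,a]_{\sigma'}=[D,a]_\sigma-[|D|,a]_\sigma F$ is bounded, and $\rho=F\pi_-F$ is already a $*$-representation. By Remark \ref{rmk:props} the class is that of $F$, which is the phase of $D_{\log}$.

In (2) take $G_t=|D|(D^2+t^2)^{-1/2}\in1+\K$. With $u(x)=(x-i)(1+x^2)^{-1/2}$ we have
\[
G_t\rho(a)G_t^{-1}=F\,u(D/t)^*\big(\pi(a)-(D+it)^{-1}[D,\pi(a)]\big)u(D/t)\,F\big|_{H_+}.
\]
Since $u'$ has integrable Fourier transform, $\|[u(D/t),\pi(a)]\|=O(1/t)$. The right side therefore converges to $F\pi_-(a)F$, and Remark \ref{rmk:props} applies.
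\end{proof}

\begin{rmk}
The change of twist in (1) matters, because $\Ind_{D,\sigma}$ depends on $\sigma$ while $D_{\log}$ does not. For instance, take $\A=\C^2$, $H=H_-=\C$ and $D=0$, and let $\pi$ and $\sigma$ be the two characters. This triple is Lipschitz regular, and $D_{\log}$ does not compute its index map.
\end{rmk}

\section{Untwisting tempered spectral triples}\label{sec:untwist}

We now construct ordinary cycles in the class $[D,\sigma]$. Fix a tempered even triple and write $(\pi,\rho)$ for its pair on $H_+$.

\subsection{The general case}

Let $\cS$ be the set of self-adjoint $a\in\A$ with
\[
\|a\|+\|\sigma(a)\|+\|[D,a]_\sigma\|\le1.
\]
It spans $\A$. By the twisted Leibniz rule $\cS$ is closed under squaring, and $\cS c$ lies in a multiple of $\cS+i\cS$ for each $c\in\A$. The operators $\pi(\cS)$ are uniformly bounded on $\Dom D_+$, which embeds compactly in $H_+$. By density, $\pi(\cS)\xi$ is relatively compact for every $\xi\in H_+$.

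The set $\cS$ need not be small, as \eqref{eq:delta} gives decay on one side only. We repair this by conjugating with the logarithm
\[
L:=1+\log\big(\|D^{-1}\|\,|D|\big)\big|_{H_+}\ge1.
\]

\begin{lemma}\label{lem:log}
Put $\rho_L(a):=L\rho(a)L^{-1}$ and $\delta_L:=\rho_L-\pi$. Then $(\pi,\rho_L)$ is a tempered pair, and $L\delta_L(a)$ and $\delta_L(a)L$ are uniformly bounded for $a\in\cS$. In particular, $\cS$ is small for this pair. The invertible operators $L_s:=(1+s)L(L+s)^{-1}\in\C1+\K$, $s\geq 0$, satisfy
\[
\sup_{a\in\cS}\|L_s\rho(a)L_s^{-1}-\rho_L(a)\|=O(1/s).
\]
\end{lemma}

\begin{proof}
We begin as in \cite[Lemma 1.15]{GMR}. For $a\in\cS$ the operators $e^L\pi(a)e^{-L}$ and their adjoints are uniformly bounded. By interpolation, $z\mapsto e^{zL}\pi(a)e^{-zL}$ is holomorphic and uniformly bounded for $|\operatorname{Re}z|<1$. By Cauchy's estimates, $\pi(a)$ and $[L,\pi(a)]$ preserve $\Dom L$ and have uniformly bounded commutators with $L$. By \eqref{eq:delta}, $L^2\delta(a)$ is uniformly bounded too. The bounds on $\delta_L$ now follow from
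\begin{align*}
\delta_L(a)&=\big([L,\pi(a)]+L\delta(a)\big)L^{-1},\\
L\delta_L(a)&=[L,\pi(a)]+\big([L,[L,\pi(a)]]+L^2\delta(a)\big)L^{-1}.
\end{align*}
A spectral value of $\rho_L(a)$ of modulus greater than $\|a\|$ would be an eigenvalue. Applying $L^{-1}$ to an eigenvector would make it an eigenvalue of $\rho(a)$. So the pair is tempered. Finally,
\[
L_s\rho(a)L_s^{-1}=\rho_L(a)-(L+s)^{-1}[L,\rho_L(a)],
\]
and the last commutator is uniformly bounded on $\cS$.
\end{proof}

The next step makes a unitarising path converge after stabilisation. It uses a cyclic permutation argument familiar from stable uniqueness theorems, cf.\ \cite{Dad}.

\begin{prop}\label{prop:converge}
There are $*$-representations $\tilde\pi,\pi'$ of $A$ on a separable Hilbert space $\tilde H$ which, with the identity operator, form a Fredholm module representing $[D,\sigma]$, and such that the sets
\[
(\pi'-\tilde\pi)(\cS)\subseteq\K\qquad\text{and}\qquad\tilde\pi(\cS)\xi\subseteq\tilde H\quad(\xi\in\tilde H)
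\]
are relatively compact.
\end{prop}

\begin{proof}
Apply Theorem \ref{thm:approx} to $(\pi,\rho_L)$ with $R=L^{-1}$ and $p=\infty$, and put $\psi_t:=V_t^*\Pi(\cdot)V_t$. Reparametrise each interval $[k,k+1]$ so that the paths are constant on $[k,k+\frac12]$. All estimates below are uniform in $a\in\cS$. Applying \eqref{eq:approx} to $a$ and $a^2$ gives
\begin{equation}\label{eq:almost}
\|(1-V_tV_t^*)\Pi(a)V_t\|^2=\|\psi_t(a^2)-\psi_t(a)^2\|=O(4^{-t}).
\end{equation}
On $\tilde H:=H_+\oplus\cH\oplus\cH\oplus\cdots$ put $\tilde\pi:=\pi\oplus\Pi^{\oplus\infty}$ and $\tilde\psi_t:=\psi_t\oplus\Pi^{\oplus\infty}$. By admissibility of $V_t$, the vectors $V_t\xi$ have relatively compact orbits under $\Pi(\cS)$. So do the vectors $\Pi(c)V_t\xi$ with $c\in\A$. By density, all orbits $\tilde\pi(\cS)\xi$ are relatively compact.

Fix $k$, and choose $N$ so that $\|V_t-V_{t'}\|\le2^{-k}$ for $t,t'\in[k,k+1]$ with $|t-t'|\le1/N$. For $t\in[k,k+1]$ put $t_j:=t-j(t-k)/N$, so that $t_0=t$ and $t_N=k$. Let $v_0:H_+\to\tilde H$ be the inclusion. For $1\le j\le N$, let $v_j$ be $V_{t_j}$ followed by the inclusion of the $j$-th copy of $\cH$. These admissible isometries have orthogonal ranges. Put $P:=1-\sum_jv_jv_j^*$. By \eqref{eq:almost},
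\begin{align*}
\tilde\psi_t(a)&=\sum_{j=0}^Nv_j\psi_{t_j}(a)v_j^*+P\tilde\pi(a)P+O(2^{-k}),\\
\tilde\psi_k(a)&=v_0\psi_{t_N}(a)v_0^*+\sum_{j=1}^Nv_j\psi_{t_{j-1}}(a)v_j^*+P\tilde\pi(a)P+O(2^{-k}).
\end{align*}
The errors are block diagonal, so the constants do not depend on $N$.

Let $c(t)$ be a continuous path of scalar unitary matrices of size $N+1$. We take it to be the identity at $t=k$ and the cyclic permutation $j\mapsto j+1$ for $t\ge k+\frac12$. Then $u_t:=P+\sum_{i,j}c_{ij}(t)v_iv_j^*$ is a norm continuous path of admissible unitaries with $u_k=1$, and
\[
\|u_t\tilde\psi_t(a)u_t^*-\tilde\psi_k(a)\|=O(2^{-k}).
\]
For $t\ge k+\frac12$ this follows by comparing the two expansions. For $t\le k+\frac12$ it holds because all the $\psi_{t_j}$ coincide.

Define $U_0:=1$ and, inductively, $U_t:=U_ku_t$ on $[k,k+1]$. The maps $U_t\tilde\psi_t(\cdot)U_t^*$ converge, uniformly on $\cS$, to a unital completely positive map $\pi'$. Each of them differs from $\tilde\pi$ by a map sending $\cS$ to a relatively compact subset of $\K$, and hence so does $\pi'$. With $G_t:=U_t(T_t\oplus1)$, \eqref{eq:approx} gives
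\[
G_t\big(\rho_L\oplus\Pi^{\oplus\infty}\big)(a)G_t^{-1}\to\pi'(a),\qquad a\in\A.
\]
Thus $\pi'$ is multiplicative. Put $s(t):=t\|G_t\|\|G_t^{-1}\|$. By Lemma \ref{lem:log}, the conjugates of $\rho\oplus\Pi^{\oplus\infty}$ by $G_t(L_{s(t)}\oplus1)$ also converge to $\pi'$. Remark \ref{rmk:props} identifies the class.
\end{proof}

\begin{thm}\label{thm:untwist}
For every tempered even weakly twisted spectral triple, $[D,\sigma]$ is represented by an ordinary spectral triple over $\A$ with compact resolvent.
\end{thm}

\begin{proof}
The compactness in Proposition \ref{prop:converge} allows us to carry out a Baaj--Julg construction \cite{BJ} on all of $\cS$ at once. Put $\Delta:=\pi'-\tilde\pi$. Choose finite rank projections $0=Q_0\le Q_1\le\cdots$ increasing strongly to $1$ such that
\[
\|(1-Q_n)\Delta(a)\|\le4^{-n},\qquad\|(1-Q_{n+1})\tilde\pi(a)Q_n\|\le4^{-n},\qquad a\in\cS,\ n\ge1.
\]
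Let $E_n:=Q_n-Q_{n-1}$ and $\Lambda:=\sum_nnE_n$. For $a\in\cS$, the operator $\Lambda\Delta(a)$ and its adjoint are bounded. Consider
\[
[\Lambda,\tilde\pi(a)]=\sum_{m,n}(m-n)E_m\tilde\pi(a)E_n.
\]
The terms with $|m-n|=1$ add up to an operator of norm at most $2$. The others are absolutely summable, since $\|E_m\tilde\pi(a)E_n\|\le4^{2-\max(m,n)}$ for $|m-n|\ge2$. So $\tilde\pi(a)$ and $\pi'(a)$ preserve $\Dom\Lambda$, and $\Lambda\tilde\pi(a)-\pi'(a)\Lambda$ is bounded. Take $H'=\tilde H\oplus\tilde H$, the representation $\tilde\pi\oplus\pi'$, and $D'=\left(\begin{smallmatrix}0&\Lambda\\ \Lambda&0\end{smallmatrix}\right)$.
\end{proof}

\subsection{Finite summability}

For Schatten class perturbations no stabilisation is needed, because of the following estimate.

\begin{lemma}\label{lem:lyapunov}
Let $1<p<\infty$, let $S$ be positive and invertible, and let $X$ and $Y=SXS^{-1}$ be bounded operators with imaginary parts in $\cL^p$. Then
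\[
\|Y-X\|_p\le C_p\big(\|X-X^*\|_p+\|Y-Y^*\|_p\big),
\]
where $C_p$ depends only on $p$.
\end{lemma}

\begin{proof}
For self-adjoint $x,y$ with $x-y\in\cL^p$ one has $\||x|-|y|\|_p\le c_p\|x-y\|_p$ \cite{Davies,PS}. Take $x=S\oplus(-S)$ and $y=e^{itB}xe^{-itB}$, where $B=\left(\begin{smallmatrix}0&Z\\Z^*&0\end{smallmatrix}\right)$ and $Z\in\cL^p$. Letting $t\to0$ gives $\|SZ-ZS\|_p\le c_p\|SZ+ZS\|_p$. Hence $\|SZ\|_p$ and $\|ZS\|_p$ are at most $\frac{1+c_p}2\|SZ+ZS\|_p$.

The map $\Gamma(Z):=SZ+ZS$ is invertible on $\B(H)$ and on $\cL^p$, with inverse $Z\mapsto\int_0^\infty e^{-tS}Ze^{-tS}\,dt$. From $SX=YS$ and its adjoint we get $\Gamma(Y-X)=S(Y-Y^*)-(X-X^*)S$. Therefore
\[
Y-X=S\,\Gamma^{-1}(Y-Y^*)-\Gamma^{-1}(X-X^*)\,S,
\]
and the estimate follows.
\end{proof}

\begin{thm}\label{thm:schatten}
Suppose that the tempered triple has $D^{-1}\in\cL^p$, $1<p<\infty$. There is a $*$-representation $\pi'$ of $A$ on $H_+$ such that
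\begin{equation}\label{eq:schatten}
\|\pi'(a)-\pi(a)\|_p\le C_p\|D^{-1}\|_p\|[D,a]_\sigma\|,\qquad a=a^*\in\A .
\end{equation}
With the representation $\pi\oplus F\pi'F$ on $H_+\oplus H_-$, the operator $F$ is a $p$-summable Fredholm module over $\A$ representing $[D,\sigma]$.
\end{thm}

\begin{proof}
Apply Theorem \ref{thm:approx} to $(\pi,\rho)$ with $R=|D|^{-1}|_{H_+}$. Define $G_0:=1$ and, inductively for $t\in[k,k+1]$,
\[
G_t:=S_tG_k,\qquad S_t:=\big((G_k^{-1})^*\,T_t^2\,G_k^{-1}\big)^{1/2}.
\]
This is a norm continuous path of invertibles in $\cC$ with $|G_t|=T_t$. Let $a=a^*$, and put $X_t:=G_t\rho(a)G_t^{-1}$ and $\ell:=\|D^{-1}\|_p\|[D,a]_\sigma\|$. The operator $X_t$ is unitarily equivalent to $T_t\rho(a)T_t^{-1}$, so \eqref{eq:approx} gives $\|X_t-X_t^*\|_p\le10\cdot4^{-t}\ell$. Since $X_t=S_tX_kS_t^{-1}$, Lemma \ref{lem:lyapunov} yields
\[
\|X_t-X_k\|_p\le20\,C_p\,4^{-k}\ell,\qquad t\in[k,k+1].
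\]
Hence $X_t$ converges to a self-adjoint operator $\pi'(a)$. As $\|X_0-\pi(a)\|_p\le\ell$, we obtain \eqref{eq:schatten} with a larger constant. The linear extension of $\pi'$ is a $*$-homomorphism on $\A$, and it is contractive by \eqref{eq:approx}. Remark \ref{rmk:props} identifies the class.
\end{proof}

It remains to lift this Fredholm module.

\begin{defn}\label{def:nuclear}
A $*$-subalgebra $\cB\subseteq\A$ is of {\bf nuclear type} if it is spanned by countably many subspaces, each carrying a nuclear locally convex topology for which the norm
\[
\|a\|_D:=\|a\|+\|[D,a]_\sigma\|+\|[D,a^*]_\sigma\|
\]
is continuous.
\end{defn}

Countably generated subalgebras are spanned by countably many lines, so they qualify. On a Fr\'echet $*$-algebra, continuity of the $C^*$-norm and of $\sigma$ implies that of $\|\cdot\|_D$, by the closed graph theorem.

\begin{thm}\label{thm:li}
In the setting of Theorem \ref{thm:schatten}, let $\cB\subseteq\A$ be of nuclear type. For the representation $\pi\oplus F\pi'F$ there is an $\Li$-summable spectral triple $(\cB,H,D')$ with phase $F$.
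\end{thm}

\begin{proof}
We may assume that $p\ge2$. On each of the nuclear subspaces there are continuous Hilbert norms $\|\cdot\|_D\le\nu_1\le\nu_2$ such that the map from the $\nu_2$-completion to the $\nu_1$-completion is Hilbert--Schmidt. Choose a $\nu_2$-orthonormal basis within each subspace, and rescale each basis by a constant. Together they form a sequence $x_n\in\cB$ with $\sum\|x_n\|_D^2\le\frac12$, such that every $a\in\cB$ is a norm convergent sum $\sum\lambda_nx_n$ with $\lambda\in\ell^2$.

Put $\Delta:=\pi'-\pi$ and $\Theta(y):=\sum_n\pi(x_n)y\pi(x_n)^*$. The map $\Theta$ has norm at most $\frac12$ on $\cL^{p/2}$. By \eqref{eq:schatten},
\[
h:=\sum_{m\ge0}\Theta^m\Big(D^{-2}|_{H_+}+\sum_n\Delta(x_n)\Delta(x_n)^*\Big)
\]
is a positive injective element of $\cL^{p/2}$, and $\Theta(h)\le h$. For $a=\sum\lambda_nx_n$ the Cauchy--Schwarz inequality gives
\[
\pi(a)h\pi(a)^*\le\|\lambda\|_2^2\,h,\qquad\Delta(a)\Delta(a)^*\le\|\lambda\|_2^2\,h .
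\]
By Douglas' range inclusion lemma, $\pi(a)$ preserves the range of $h^{1/2}$ and $\Delta(a)$ maps $H_+$ into it.

Let $D_1:=F(h^{-1/2}\oplus Fh^{-1/2}F)$. This operator has phase $F$ and inverse in $\cL^p$. In the new representation each $a\in\cB$ preserves $\Dom D_1$, and $[F,a]$ maps $H$ into $\Dom D_1$. These are the hypotheses of \cite[Corollary 1.20]{GMR}, according to which $D':=(D_1)_{\log}$ defines a spectral triple. Finally, $e^{-p|D'|}=(1+|D_1|)^{-p}$ is of trace class.
\end{proof}

\section{Three counterexamples}\label{sec:examples}

The examples in this section explain the form of Theorem \ref{main1}.

\subsection{The representation}

Let $(\A_0,H,D)$ be an ordinary even unital spectral triple with $\dim H=\infty$. Following the twist by grading of \cite{LM}, let $(a,b)\in\A_0\oplus\A_0$ act by $a$ on $H_+$ and by $b$ on $H_-$, and let the twist exchange the summands. This is a twisted spectral triple in which $(1,-1)$ acts as the grading. An odd operator having a bounded commutator with the grading is itself bounded. So this graded representation carries no ordinary even spectral triple at all, and it must be changed in order to untwist.

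\subsection{The algebra}

Let $\A\subseteq C([1,2],M_2(\C))$ be generated by
\[
s(x)=\begin{pmatrix}0&x\\x^{-1}&0\end{pmatrix}\qquad\text{and}\qquad t=s^*,
\]
and let $A$ be its closure. We have $s^2=t^2=1$, and the elements $(st)^n$ and $(st)^ns$, $n\in\Z$, are linearly independent. Thus $\A\cong\C[\Z/2*\Z/2]$ as an algebra, and $\theta(s)=t$, $\theta(t)=-s$ defines an automorphism. It satisfies $\theta(a)^*=\theta^{-1}(a^*)$.

Evaluation at $x=1$ on the vector $(1,1)$ gives a character $\chi$ of $A$ with $\chi(s)=\chi(t)=1$. Take $H=H_-=\C$, $D=0$, $\pi=\chi$ and $\sigma=\chi\circ\theta$. For the idempotent $e=(1+s)/2$ we find
\[
\Ind_{D,\sigma}[e]=-1,\qquad\Ind_{D,\sigma}[e^*]=0 .
\]
But an idempotent and its adjoint have the same class in $K_0(A)$. So this index map comes from no $K$-homology class, and from no ordinary spectral triple.

\subsection{The parity}

Consider deformations with fixed $\pi$ in which $D_t:\Dom D_0\to H$ and all $\sigma_t(a)$ are norm continuous, and the twisted commutators of each $a$ stay bounded. In the even case these preserve the index map. In the odd case they do not preserve the classes of ordinary spectral triples.

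Let $\A=C^\infty(S^1)$ act on $L^2(S^1)$, and define $De_n=(n+\frac12)e_n$ and $Je_n=e_{-n-1}$ in the Fourier basis. The twists
\[
\sigma_\lambda(a):=(D+i\lambda)a(D+i\lambda)^{-1}=a+[D,a](D+i\lambda)^{-1},\qquad\lambda\in[0,\infty],
\]
join $a\mapsto DaD^{-1}$ to the trivial twist, and $\|[\pm D,a]_{\sigma_\lambda}\|\le\|[D,a]\|$. The self-adjoint operators $D_t:=(F\cos t+J\sin t)|D|$, $0\le t\le\pi$, join $D$ to $-D$. Their twisted commutators vanish for the twists $a\mapsto D_taD_t^{-1}$.

Concatenating, we join the ordinary spectral triples given by $D$ and $-D$, whose classes are opposite generators of $K^1(C(S^1))\cong\Z$. Hence the usual class has no deformation invariant extension to odd weakly twisted triples in the sense of Definition \ref{def:twisted}. Note that the twists $\sigma_\lambda$ use the freedom, allowed by that definition, to ignore the involution.

\begin{thebibliography}{99}
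\setlength{\itemsep}{0pt}

\bibitem{BJ} S. Baaj, P. Julg, \emph{Th\'eorie bivariante de Kasparov et op\'erateurs non born\'es dans les $C^*$-modules hilbertiens}, C. R. Acad. Sci. Paris 296 (1983), 875--878.

\bibitem{CM} A. Connes, H. Moscovici, \emph{Type III and spectral triples}, in: Traces in number theory, geometry and quantum fields, Vieweg, 2008, 57--71; arXiv:math/0609703.

\bibitem{Dad} M. Dadarlat, \emph{Approximately unitarily equivalent morphisms and inductive limit $C^*$-algebras}, $K$-Theory 9 (1995), 117--137.

\bibitem{Davies} E. B. Davies, \emph{Lipschitz continuity of functions of operators in the Schatten classes}, J. London Math. Soc. 37 (1988), 148--157.

\bibitem{GMR} M. Goffeng, B. Mesland, A. Rennie, \emph{Untwisting twisted spectral triples}, arXiv:1903.02463.

\bibitem{HT} T. G. Houghton-Larsen, K. Thomsen, \emph{Universal (co)homology theories}, $K$-Theory 16 (1999), 1--27.

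\bibitem{Kaad} J. Kaad, \emph{The unbounded Kasparov product by a differentiable module}, arXiv:1509.09063.

\bibitem{LM} G. Landi, P. Martinetti, \emph{On twisting real spectral triples by algebra automorphisms}, Lett. Math. Phys. 106 (2016), 1499--1530.

\bibitem{Lom} V. I. Lomonosov, \emph{Invariant subspaces for the family of operators which commute with a completely continuous operator}, Funct. Anal. Appl. 7 (1973), 213--214.

\bibitem{MR} A. Masters, A. Rennie, \emph{Conformal transformations and equivariance in unbounded KK-theory}, arXiv:2412.17220.

\bibitem{Paulsen} V. Paulsen, \emph{Completely bounded maps and operator algebras}, Cambridge University Press, 2002.

\bibitem{Pisier} G. Pisier, \emph{Introduction to operator space theory}, Cambridge University Press, 2003.

\bibitem{PW} R. Ponge, H. Wang, \emph{Index map, $\sigma$-connections, and Connes--Chern character in the setting of twisted spectral triples}, arXiv:1310.6131.

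\bibitem{PS} D. Potapov, F. Sukochev, \emph{Operator-Lipschitz functions in Schatten--von Neumann classes}, Acta Math. 207 (2011), 375--389.

\bibitem{SS} O. M. Shalit, E. Shamovich, \emph{A spectral radius for matrices over an operator space}, arXiv:2501.01325.

\bibitem{ST} V. S. Shulman, Yu. V. Turovskii, \emph{Joint spectral radius, operator semigroups, and a problem of W. Wojty\'nski}, J. Funct. Anal. 177 (2000), 383--441. See also arXiv:0805.0209.

\end{thebibliography}

\end{document}
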